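# NULL TAIL PROBABILITIES OF PHI-DIVERGENCE STATISTICS AT EVERY THRESHOLD

Claude

*Autonomous unpublished manuscript*

The supremum-type $\phi$-divergence statistics $S_n(s)$ of Jager and Wellner are known to have a common Gumbel limit under the null hypothesis. For each real $s$ we give an explicit approximation to $P(nS_n(s)>t)$ whose *relative* error tends to zero uniformly over all $t\ge1$. It covers the Gumbel range, moderate and large deviations, and the upper end of the support.

As consequences we find the exact rate of convergence to the Gumbel law, which changes form at $s=2$, and we solve the large deviation problem posed by Jager and Wellner. We also show that the Gumbel limit holds along a sequence $s_n$ if and only if $s_n=o(\log\log\log n)$.

## 1. Introduction

Jager and Wellner [9] embedded the higher criticism statistic ($s=2$) and the Berk–Jones statistic ($s=1$) in a family $S_n(s)$, $s\in\mathbb R$. Building on Eicker [5], Jaeschke [8], Berk and Jones and Wellner and Koltchinskii [13], they proved that under the null hypothesis, for $-1\le s\le2$,

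$$P(nS_n(s)-r_n\le x)\to\exp(-4e^{-x}),\qquad r_n=\log_2n+\tfrac12\log_3n-\tfrac12\log(4\pi).\tag{1}$$

Here $\log_2n=\log\log n$ and $\log_3n=\log\log_2n$. Ditzhaus [3] extended (1) to every fixed real $s$.

The limit (1) comes with no rate and does not describe small $p$-values. It also hides large differences between the statistics, which appear in the simulations of Walther [12] and, for $s=2$, in the local levels studied by Gontscharuk, Landwehr and Finner [6]. The closest work on small $p$-values is that of Li and Siegmund [11]. They derived tangent approximations for one-sided higher criticism and Berk–Jones statistics, with thresholds scaled so that $t$ is proportional to $n$. Zhang, Jin and Wu [14] gave exact recursions and a related approximation, and pointed out that approximations of this type do not cover the whole distribution.

Here we treat all thresholds at once, for every real $s$. Section 2 fixes notation. Section 3 contains the main theorem, the exact rate in (1), and the exact range of $s$ in which (1) holds. Section 4 deals with large deviations, Section 5 lists what remains open, and the proofs are in Section 6.

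## 2. The test statistics

Let $X_1,\dots,X_n$ be i.i.d. uniform on $(0,1)$, with order statistics $X_{(k)}$ and empirical distribution function $\mathbb F_n$. Define $\phi_s$ by $\phi_s(1)=\phi_s'(1)=0$ and $\phi_s''(x)=x^{s-2}$, and put

$$K_s(u,v)=v\,\phi_s\Big(\frac uv\Big)+(1-v)\,\phi_s\Big(\frac{1-u}{1-v}\Big),\qquad S_n(s)=\sup_xK_s(\mathbb F_n(x),x).$$

As in [9], $x$ ranges over $(0,1)$ if $s\ge1$ and over $[X_{(1)},X_{(n)})$ if $s<1$. We call a point $x$ of this range an *exceedance* if $nK_s(\mathbb F_n(x),x)>t$.

With $y=t/n$, define the boundary

$$a(u)=\inf\{v\in(0,u]:K_s(u,v)\le y\},\qquad a_k=a(k/n).$$

The function $a$ is nondecreasing, and it is convex because $K_s$ is jointly convex. Where $a(u)>0$ we have $K_s(u,a(u))=y$, and we put

$$\theta(u)=\operatorname{logit}u-\operatorname{logit}a(u)>0.$$

Let $A_k=\{X_{(k)}<a_k\}$, and let $A_k'$ be the same event for the sample $1-X_1,\dots,1-X_n$. An exceedance with $\mathbb F_n(x)=k/n>x$ has $x<a_k$, and so implies $A_k$. Since $K_s(u,v)=K_s(1-u,1-v)$, almost surely

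$$\{nS_n(s)>t\}=\bigcup_k(A_k\cup A_k'),\tag{2}$$

where $1\le k\le n$ if $s\ge1$, and $1\le k\le n-1$ if $s<1$.

Throughout,

$$\ell=\log n,\qquad L=\log_2n,\qquad\alpha=1/\max(1,s-1).$$

Constants $C,c>0$ and those in $O(\cdot)$ depend at most on $s$, and $n$ is large.

## 3. Distributions under the null hypothesis

### 3.1. The tail at every threshold

The approximation has two ingredients. The first is a probability involving a single order statistic:

$$p=p_n(s,t)=\begin{cases}P(A_1)=1-(1-a_1)^n,&s>1,\\ 0,&s=1,\\ P(A_{n-1})=a_{n-1}^{\,n-1}\{n-(n-1)a_{n-1}\},&s<1.\end{cases}$$

The second accounts for the rest of the sample. Put

$$\gamma_0(t)=2\ell\sqrt{t/\pi}\,e^{-t},\qquad G(t)=1-e^{-\gamma_0(t)},\qquad\psi(\theta)=1-\frac{\theta}{e^\theta-1}.$$

Using the boundary for $s=1$ at level $y$, define

$$J(y)=\int_0^1\frac{\psi(\theta(u))}{\sqrt{u(1-u)}}\,du.$$

Finally let

$$\gamma=\gamma_n(s,t)=\begin{cases}\gamma_0(t)\,1\{t\le\sqrt\ell\,\},&s\ne1,\\ \sqrt{2n/\pi}\;J(t/n)\,e^{-t},&s=1.\end{cases}$$

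**THEOREM 3.1** (Uniform relative approximation). *For every $s\in\mathbb R$, uniformly in $t\ge1$,*

$$P(nS_n(s)>t)=\big\{1-(1-p)^2e^{-\gamma}\big\}\big\{1+O\big((\log_2n)^{-\alpha}\big)\big\}.$$

REMARK 3.1. For $s>1$ the formula becomes elementary. By (10) below, uniformly in $t\ge L$,

$$P(nS_n(s)>t)\sim G(t)+2\{s(s-1)t\}^{-1/(s-1)}.$$

For $s=1$, the function $J$ increases from $0$ to $\pi$, and $J(y)\sim\sqrt{2y}\log(1/y)$ as $y\to0$. Thus $\gamma\sim2\sqrt{t/\pi}\,\log(n/t)\,e^{-t}$ when $t=o(n)$, and $\gamma\sim\sqrt{2\pi n}\,e^{-t}$ when $t/n\to\infty$.

### 3.2. The rate of convergence

Let $\Delta_n(s)=\sup_x|P(nS_n(s)-r_n\le x)-\exp(-4e^{-x})|$.

**THEOREM 3.2** (Exact rate). *As $n\to\infty$,*

$$\Delta_n(s)\sim\begin{cases}\dfrac{\log_3n}{4e\,\log_2n},&s\le2,\\[2mm] 2\{s(s-1)\log_2n\}^{-1/(s-1)},&s>2.\end{cases}$$

So the endpoint $s=2$ of the range in [9] is a real threshold for the rate, while the endpoint $s=-1$ is not.

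### 3.3. The full range of $s$

Let $\mathbb N$ be a standard Poisson process with first jump $E_1$. For $1\le\lambda\le\infty$ put

$$H_+(\lambda)=P\Big(\sup_{r>0}\frac{\mathbb N(r)}r\le\lambda\Big)=1-\frac1\lambda,\qquad H_-(\lambda)=P\Big(\sup_{r\ge E_1}\frac r{\mathbb N(r)}\le\lambda\Big).$$

A series for $H_-$ is given in [9, Remark 4.1]. Both functions are continuous, vanish at $1$, and are less than $1$ for finite $\lambda$.

**THEOREM 3.3** (Varying $s$). *Suppose that the numbers $s_n$ are all nonnegative (case $+$) or all negative (case $-$), and that $\log_3n/|s_n|\to\tau\in[0,\infty]$. Then for every $x$,*

$$P(nS_n(s_n)-r_n\le x)\to H_\pm(e^\tau)^2\exp(-4e^{-x}).$$

*Consequently, (1) holds along an arbitrary real sequence $s_n$ if and only if $s_n=o(\log_3n)$.*

## 4. Large deviations

Problem 3 of [9] asks for the large deviation behavior of $S_n(s)$ when $0<s<1$. Theorem 3.1 answers it for every $s$, including the prefactor.

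**COROLLARY 4.1.** *Fix $y>0$, with $y<1/\{s(1-s)\}$ if $0<s<1$. Then*

$$P(S_n(s)>y)\sim\begin{cases}2\{s(s-1)ny\}^{-1/(s-1)},&s>1,\\ \sqrt{2n/\pi}\,J(y)\,e^{-ny},&s=1,\\ 2p_n(s,ny),&s<1.\end{cases}$$

*In particular,*

$$\log P(S_n(s)>y)\sim\begin{cases}n\log\{1-s(1-s)y\}/(1-s),&0<s<1,\\ -ny/\log n,&s=0,\\ -\{s(s-1)ny\}^{1/(1-s)},&s<0.\end{cases}$$

For $0<s<1$ this is the exponent found in [9, Theorem 4.4] for the unrestricted supremum. Restricting the supremum therefore does not improve the exponent.

## 5. Discussion and some further problems

Beyond the Gumbel range the family splits into three parts. For $s>1$, a very large value is caused by one observation too close to an endpoint. For $s<1$, it is caused by an interval at an endpoint containing at most one observation. Only for $s=1$ do deviations across the sample continue to contribute.

Two questions are not settled here.

- Problem 1: Find a relative approximation that is also uniform in $s$, in particular across $s=1$.
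- Problem 2: Find relative asymptotics for $P(nS_n(s)\le t)$ when this probability tends to zero. Theorem 3.1 controls it only in absolute error.

## 6. Proofs

### 6.1. Tools

We use four classical results.

- *Chernoff's bound.* $P(\mathrm{Bin}(m,v)\ge k)\le\exp\{-mK_1(k/m,v)\}$ for $v\le k/m$.
- *Daniels' formula* [2]. The order statistics of $m$ independent uniforms satisfy $P(V_{(i)}\ge\kappa i/m\text{ for all }i)=1-\kappa$ for $0\le\kappa\le1$.
- *Harris' inequality* [7]. An increasing and a decreasing event of independent variables are nonpositively correlated.
- *The Komlós–Major–Tusnády approximation* [10]. One can couple $\mathbb F_n$ with a Brownian bridge $\mathbb U$ so that $P(\sup_x|n(\mathbb F_n(x)-x)-\sqrt n\,\mathbb U(x)|>C\ell+r)\le Ce^{-cr}$ for $r>0$, with absolute constants.

The formula $\phi_s(x)=\int_1^x(x-r)r^{s-2}dr$ gives

$$\phi_s(x)\le\max(1,x^{s-1})\,\phi_1(x).\tag{3}$$

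If $|u-v|\le\eta\min(v,1-v)$ and $(1+|s|)\eta\le1/2$, it also gives, with an absolute constant,

$$K_s(u,v)=\frac{(u-v)^2}{2v(1-v)}\{1+O((1+|s|)\eta)\}.\tag{4}$$

Let $e_s=\int_0^\theta e^{sr}dr$ and $q=(1-u)/(1-a)$, so that $u/a=qe^\theta$. At $(u,a(u))$ we have $\partial_uK_s=q^{s-1}e_{s-1}$ and $\partial_vK_s=-q^se_s$. Hence, where $a>0$,

$$a'=\frac{e_{s-1}}{q\,e_s},\qquad\frac d{du}K_1(u,a(u))=\theta-\frac{e_1e_{s-1}}{e_s}.\tag{5}$$

The ratio $e_{s-1}/e_s$ is the mean of $e^{-r}$ under the density proportional to $e^{sr}$ on $(0,\theta)$. It decreases in $s$ and equals $\theta/e_1$ at $s=1$. Therefore

$$I_k:=nK_1(k/n,a_k)\ \text{ increases in $k$ if $s>1$, and decreases in $k$ if $s<1$,}\tag{6}$$

on the indices with $a_k>0$.

The one-interval bound in the next proof is due to Dümbgen and Wellner [4].

**LEMMA 6.1.** *For $w\ge1$ and $1/n\le d\le1/2$, with $C$ absolute,*

$$P\Big(\sup_{x\notin(d,1-d)}nK_1(\mathbb F_n(x),x)\ge w\Big)\le Cw\{w+\log(nd)\}e^{-w}.$$

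PROOF. For $0\le R\le1$ and $R_r=1-r(1-R)$, Taylor's formula gives

$$\frac{1-x}xK_1(Rx,x)=(1-R)^2\int_0^1\frac{(1-r)(1-x)}{R_r(1-xR_r)}\,dr,$$

which is nonincreasing in $x$. So on an interval $[x_1,x_2]$ of logit length at most $1/w$, we have $K_1(Rx_1,x_1)\ge e^{-1/w}K_1(Rx,x)$.

The process $\mathbb F_n(x)/x$ is a reverse martingale. Doob's inequality with exponential optimization gives

$$P\Big(\inf_{x\ge x_1}\mathbb F_n(x)/x\le R\Big)\le\exp\{-nK_1(Rx_1,x_1)\}.$$

Hence the probability that $\mathbb F_n(x)\le x$ and $nK_1(\mathbb F_n(x),x)\ge w$ for some $x\in[x_1,x_2]$ is at most $\exp(-we^{-1/w})\le e^{1-w}$. Reflection gives the same bound for $\mathbb F_n(x)\ge x$.

Cover $[e^{-w}/n,d]$ by $O(w\{w+\log(nd)\})$ such intervals. With probability at least $1-e^{-w}$ there is no observation below $e^{-w}/n$, and then $nK_1(\mathbb F_n(x),x)<1$ there. The other end is symmetric. □

### 6.2. The Gaussian range

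Let $\Phi$ be the standard normal distribution function. The spectral bound in the next proof is of the type used by Aldous and Brown [1].

**LEMMA 6.2.** *Let $Y$ be the stationary Ornstein–Uhlenbeck process with covariance $e^{-|r|/2}$. Uniformly for large $z$ and $T\ge1$,*

$$P\Big(\sup_{[0,T]}|Y|>z\Big)=\{1-e^{-Tz\Phi'(z)}\}\{1+O(z^{-2}+T^{-1})\}.$$

PROOF. The generator is $\mathcal Lf=(f''-xf')/2$. Let $\mu$ be the smallest Dirichlet eigenvalue of $-\mathcal L$ on $(-z,z)$. Let $f\ge0$ be its eigenfunction, normalized in $L^2(d\Phi)$ and extended by zero.

By the spectral expansion, the probability of no exit lies between $(\int f\,d\Phi)^2e^{-\mu T}$ and $e^{-\mu T}$. The Gaussian Poincaré inequality gives $1-(\int f\,d\Phi)^2\le\int f'^2d\Phi=2\mu$. So the exit probability is $(1-e^{-\mu T})(1+O(1/T))$.

The function $m(x)=\int_{|x|}^z(2\Phi-1)/\Phi'$ solves $\mathcal Lm=-1$ with $m(\pm z)=0$. We have $\int f\,d\Phi=\mu\int fm\,d\Phi$, and Rayleigh's principle gives $\mu\le\int m\,d\Phi/\int m^2d\Phi$. Thus

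$$\int_0^z\frac{(2\Phi-1)^2}{\Phi'}=\int_{-z}^z m\,d\Phi\le\frac1\mu\le m(0)=\int_0^z\frac{2\Phi-1}{\Phi'}.$$

Both ends equal $(1+O(z^{-2}))/(z\Phi'(z))$. To finish, use

$$1-e^{-r(1+\epsilon)}=(1-e^{-r})(1+O(\epsilon))\quad\text{uniformly in }r>0,\ |\epsilon|\le1/2.\tag{7}$$

□

Put $d_n=\ell^{10}/n$, and let $B$ be the event that there is an exceedance in $[d_n,1-d_n]$.

**LEMMA 6.3.** *Let $W\subset(0,1)$ have measure at most $\ell^2/n$, and let $D$ be an event determined by $(X_i1\{X_i\in W\})_{i\le n}$. Uniformly in $L\le t\le\ell^2$ and $|s|\le L$,*

$$P(B\cap D)=G(t)\{P(D)+O(1/L)\}.$$

*In particular, $P(B)=G(t)\{1+O(1/L)\}$.*

PROOF. Put $z=\sqrt{2t}$ and

$$Z_n=\sup_{d_n\le x\le1-d_n}\frac{\sqrt n\,|\mathbb F_n(x)-x|}{\sqrt{x(1-x)}}.$$

Events of probability $O(e^{-c\ell^3})$ may be ignored, since this is $o(G(t)/L)$. In particular we may assume that $X_{(1)}<d_n$ and $X_{(n)}>1-d_n$. Apply (4) with $\eta=2\ell^{-4}$, and use that $K_s(\cdot,x)$ is monotone on each side of $x$. This gives

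$$\{Z_n>z+\ell^{-2}\}\subset B\subset\{Z_n>z-\ell^{-2}\}.\tag{8}$$

The strong approximation with $r=\ell^3$ places $Z_n$ within $O(\ell^{-2})$ of the corresponding supremum for $\mathbb U$. In logit time, $\mathbb U(x)/\sqrt{x(1-x)}$ is the process $Y$, here observed for time $T=2\ell+O(L)$. Changing $z$ by $O(\ell^{-2})$ multiplies $z\Phi'(z)=\sqrt{t/\pi}\,e^{-t}$ by $1+O(1/\ell)$. So Lemma 6.2 and (7) give

$$P(Z_n>z+\delta)=G(t)\{1+O(1/L)\}\qquad\text{for }\delta=O(\ell^{-2}).\tag{9}$$

Now replace each observation in $W$ by an independent uniform point of the complement of $W$. The new sample is independent of $D$. Except with probability $e^{-\ell^3/2}$, at most $\ell^3$ points are replaced, and then the new statistic $\tilde Z_n$ is within $2\ell^{-2}$ of $Z_n$. Thus (9) holds for $\tilde Z_n$ too. By (8), up to negligible terms, $P(B\cap D)$ lies between the two numbers $P(D)P(\tilde Z_n>z\pm3\ell^{-2})$. □

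### 6.3. The extreme order statistics when $s\ne1$

Write $A=A_1$ if $s>1$ and $A=A_{n-1}$ if $s<1$. Let $A'$ be the reflected event, so that $P(A)=P(A')=p$.

Suppose first that $s>1$, and fix $k$. With $c_k=na_k\in(0,k)$,

$$s(s-1)t=k^sc_k^{1-s}+(n-k)^s(n-c_k)^{1-s}-n.$$

The middle term on the right lies in $[n-sk,\,n-k]$. Hence, for large $t$ and uniformly in $n$,

$$k^sc_k^{1-s}=s(s-1)t+O(1),\qquad p=\{s(s-1)t\}^{-1/(s-1)}\{1+O(t^{-\alpha})\}.\tag{10}$$

Suppose next that $s<1$ and $a_{n-1}>0$. Put $b=1-a_{n-1}>1/n$, so that $t=nK_s(1/n,b)$. In the first term of $K_s$ use (3) and $\phi_1\le1$ on $[0,1]$. In the second use $\phi_s'\le1/(1-s)$. This gives the first of the bounds

$$t\le(nb)^{2-s}+\frac{nb}{1-s}\le C(nb)^{2-s},\qquad nb\le2+Ct.\tag{11}$$

The second holds because $t\ge nb\,\phi_s(1/2)$ when $nb\ge2$. Also $p\le(1+nb)e^{-(n-1)b}$.

Since $p$ is nonincreasing in $t$, in both cases

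$$p=O(L^{-\alpha})\qquad\text{uniformly in }t\ge L.\tag{12}$$

**LEMMA 6.4.** *Let $s\ne1$. Suppose that $t\ge t_0(s)$, $1/n\le d\le1/2$ and $\log(nd)\le t^2$. The probability that there is an exceedance outside $(d,1-d)$, while neither $A$ nor $A'$ occurs, is at most $Cpt^{-\alpha}$.*

PROOF. By symmetry it suffices to consider exceedances with $\mathbb F_n(x)=k/n>x$. At such a point $A_k$ occurs and $nK_1(\mathbb F_n(x),x)>I_k$.

*Case $s>1$.* Fix an integer $j>4s-3$. For $2\le k\le j$, (10) gives $P(A_k)\le c_k^k\le Cpt^{-\alpha}$. For $k\ge j$, (6) and (10) give

$$I_k\ge I_j\ge j\log(j/c_j)-j\ge w:=\Big(4+\frac1{s-1}\Big)\log t.$$

By Lemma 6.1, these indices contribute at most $Cw(w+t^2)e^{-w}\le Cp/t$.

*Case $s<1$.* Only $k\le n-2$ matters. We may assume that $a_{n-2}>0$, since otherwise there are no such exceedances. Put $\zeta=nb/(1-b)$. By (11), $\zeta\ge ct^{1/(2-s)}$.

For $1-2/n\le u\le1-1/n$ we have $a(u)\le1-b$, and hence $e^{\theta(u)}\ge\zeta/4$. Let $\kappa=(1-s^+)/2$, where $s^+=\max(s,0)$. For large $\theta$,

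$$e_1\ge e^\theta/2,\qquad e_{s-1}\ge c,\qquad e_s\le\theta e^{s^+\theta},$$

so $e_1e_{s-1}/e_s-\theta\ge(4e^\theta)^\kappa\ge\zeta^\kappa$. Integrating (5) over this interval and using (6), we obtain

$$I_k\ge I_{n-2}\ge w:=I_{n-1}+\zeta^\kappa\qquad\text{for }k\le n-2\text{ with }a_k>0.$$

Moreover $I_{n-1}\le-n\log(1-b)\le\zeta$, so $w\le2\zeta$. Also

$$p\ge P(\mathrm{Bin}(n,a_{n-1})=n-1)=(1-1/n)^{n-1}e^{-I_{n-1}}\ge e^{-1-I_{n-1}}.$$

Lemma 6.1 now gives the bound $Cp\,\zeta(\zeta+t^2)e^{-\zeta^\kappa}\le Cp/t$. □

### 6.4. The Berk–Jones statistic

Here $s=1$. We use the decomposition by the last crossing and the comparison with tangents, as in Li and Siegmund [11]. What is needed in addition is control that is uniform in $t$.

**LEMMA 6.5.** *The function $J$ is increasing, and*

$$J(y)=\sqrt{2y}\,\{\log(1/y)+O(1)\}\qquad\text{as }y\to0.\tag{13}$$

*Uniformly in $t\ge1$, $P(nS_n(1)>t)\le\gamma\{1+O(1/\ell)\}$. Uniformly in $t\ge\ell^2$, $P(nS_n(1)>t)=\gamma\{1+O(1/\ell)\}$.*

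PROOF. *Step 1: the boundary.* Put $\sigma^2=u(1-u)$, $\rho(u)=\psi(\theta(u))$ and

$$h=u-a=a(1-u)(e^\theta-1)=u(1-a)(1-e^{-\theta}).$$

By (5), $a'=\theta a(1-a)/h$ and

$$g(u):=1-a-(1-u)a'=(1-a)\rho.$$

Since $\theta/(1-e^{-\theta})\le1+\theta$, we have $\theta'=\sigma^{-2}-\theta/h\ge-\theta\sigma^{-2}$. The function $\psi$ is increasing and concave with $\psi(0)=0$, so $\theta\psi'(\theta)\le\psi(\theta)$. Also $a'/(1-a)=(1-\rho)/(1-u)\le\sigma^{-2}$. Hence

$$(\log\rho)'\ge-\sigma^{-2},\qquad(\log g)'\ge-2\sigma^{-2}.\tag{14}$$

Next, $y\le K_1(u,a)+K_1(a,u)=\theta h\le\theta(e^\theta-1)\sigma^2$. Therefore

$$\rho^2\ge c\min(1,y/\sigma^2).\tag{15}$$

The function $J$ increases because $\theta$ increases with $y$. If $\sigma^2\ge My$ with $M$ a large constant, (4) gives $h=\sigma\sqrt{2y}\,\{1+O(\sqrt y/\sigma)\}$, and so

$$\rho=\sqrt{y/2}\,/\sigma+O(y/\sigma^2).$$

The region $\sigma^2<My$ contributes $O(\sqrt y)$ to $J$. Integration gives (13). By monotonicity,

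$$\sqrt n\,J(t/n)\ge c\ell\ \text{ for }t\ge1,\qquad\sqrt n\,J(t/n)\ge c\ell^2\ \text{ for }t\ge\ell^2.\tag{16}$$

*Step 2: upper bound.* Let $E=\bigcup_kA_k$. If $k$ is the last index for which $A_k$ occurs, exactly $k$ observations lie below $a_k$. This has probability $\beta_ke^{-t}$, where $\beta_k=P(\mathrm{Bin}(n,k/n)=k)$. Thus

$$P(E)=e^{-t}\sum_{k=1}^n\beta_kq_k,$$

where $q_k$ is the conditional probability that no $A_j$ with $j>k$ occurs, given exactly $k$ observations below $a_k$.

Fix $u=k/n<1$. Under this conditioning, the other $n-k$ points rescaled to $(0,1)$ are uniform, with order statistics $V_{(i)}$. For $v=(k+i)/n$, the event $A_{k+i}$ is

$$V_{(i)}<\chi(v)\frac i{n-k},\qquad\text{where}\quad\chi(v)=\frac{(1-u)\,r(v)}{1-a(u)},\quad r(v)=\frac{a(v)-a(u)}{v-u}.$$

Convexity gives $a'(u)\le r(v)\le a'(v)$. Since $1-a(u)-(1-u)r=1-a(v)-(1-v)r$, it follows that

$$\frac{g(v)}{1-a(u)}\le1-\chi(v)\le\rho(u).\tag{17}$$

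Daniels' formula yields $q_k\le\rho_k:=\rho(k/n)$. We set $\rho_n=q_n=1$.

By Stirling's formula, $\beta_k=(2\pi n\sigma^2)^{-1/2}\{1+O(1/(n\sigma^2))\}$ at $u=k/n<1$. By (14), $(\rho/\sigma)'\ge-C\sigma^{-3}$, and also $0\le\rho/\sigma\le1/\sigma$. So $\rho/\sigma$ has total variation $O(\sqrt n)$ on $[1/n,1-1/n]$. Comparing the sum with the integral gives

$$\sum_k\beta_k\rho_k=\sqrt{n/(2\pi)}\,J(y)+O(1).\tag{18}$$

By (2), $P(nS_n(1)>t)\le2P(E)$. The upper bound now follows from (16) and (18).

*Step 3: lower bound.* Let $t\ge\ell^2$, and fix $u=k/n$ with $n\sigma^2\ge\ell^2$. Put $u_1=u+8\ell/(n\rho_k^2)$. By (15), $u_1-u\le C\sigma^2/\ell$. So (14) and (17) give, with $\epsilon=C/\ell$,

$$1-\chi(v)\ge(1-\epsilon)\rho_k\qquad\text{for }u<v\le u_1.$$

By Daniels' formula, with conditional probability at least $(1-\epsilon)\rho_k$, no $A_j$ with $u<j/n\le u_1$ occurs.

For $v=j/n>u_1$, Chernoff's bound shows that $A_j$ has conditional probability at most $e^{-nF(v)}$, where

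$$F(v)=(1-u)K_1(\xi,\chi(v)\xi),\qquad\xi=\frac{v-u}{1-u}.$$

We claim that $F$ is nondecreasing. Put $r_0=a(v)/v$. The chain rule for relative entropy and the equality $K_1(u,a(u))=K_1(v,a(v))$ give

$$F(v)=u\log\frac u{a(u)}-(v-u)\log r+v\log r_0.$$

Convexity and $a(0+)=0$ give $r_0\le r\le a'(v)$. Therefore

$$F'(v)=a'(v)\Big(\frac1{r_0}-\frac1r\Big)-\log\frac r{r_0}\ge\frac r{r_0}-1-\log\frac r{r_0}\ge0.$$

Since $K_1(\xi,\chi\xi)\ge\xi(1-\chi)^2/2$ for $\chi\le1$, we have $nF(u_1)\ge4(1-\epsilon)^2\ell\ge3\ell$. A union bound gives

$$q_k\ge(1-\epsilon)\rho_k-n^{-2}=\rho_k\{1-O(1/\ell)\},$$

because $\rho_k\ge cn^{-1/2}$ by (15).

The omitted indices have $\sum\beta_k=O(\ell)$. By (16) this is a fraction $O(1/\ell)$ of (18). Thus $2P(E)=\gamma\{1+O(1/\ell)\}$.

Finally, $E$ is decreasing in the sample and its reflection is increasing. Harris' inequality gives $P(nS_n(1)>t)\ge2P(E)-P(E)^2$, and $P(E)\le ne^{-t}=O(1/\ell)$. □

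### 6.5. Proofs for Section 3

PROOF OF THEOREM 3.1. First let $s\ne1$ and $t\ge L$. By (12),

$$1-(1-p)^2e^{-\gamma}=(2p+1-e^{-\gamma})\{1+O(L^{-\alpha})\}.$$

Harris' inequality gives $P(A\cap A')\le p^2$.

If $t>\sqrt\ell$, Lemma 6.4 with $d=1/2$ yields $P(nS_n(s)>t)=2p\{1+O(L^{-\alpha})\}$, as required. This includes the case $p=0$.

If $L\le t\le\sqrt\ell$, Lemma 6.4 with $d=d_n$ yields

$$P(nS_n(s)>t)=P(A\cup A'\cup B)+O(pL^{-\alpha}).\tag{19}$$

The event $A$ is determined by the observations in $(0,a_1)$ if $s>1$, and by those in $[a_{n-1},1)$ if $s<1$. This interval has length at most $\ell^2/n$, by (10) or (11). So Lemma 6.3 and (12) show that $P(A\cap B)$ and $P(A'\cap B)$ are $O(L^{-\alpha}G(t))$. The right side of (19) is therefore $(2p+G(t))\{1+O(L^{-\alpha})\}$.

Now let $s=1$. By (13) and (7),

$$\gamma=\gamma_0(t)\{1+O(L/\ell)\},\qquad1-e^{-\gamma}=G(t)\{1+O(L/\ell)\}\qquad\text{for }1\le t\le\ell^2.$$

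For $L\le t\le\sqrt\ell$, Lemma 6.1 bounds the probability of an exceedance outside $(d_n,1-d_n)$ by

$$Ct^2e^{-t}\le C\ell^{-1/4}\gamma_0(t)=O(G(t)/L).$$

Here we used $\gamma_0(t)\le2\sqrt L$. The result in this range follows from Lemma 6.3. For $t>\sqrt\ell$ we have $\gamma=O(1/\ell)$, so $1-e^{-\gamma}=\gamma\{1+O(1/\ell)\}$. The upper bound then comes from Lemma 6.5. The lower bound comes from Lemma 6.3 when $t\le\ell^2$, and from Lemma 6.5 when $t\ge\ell^2$.

Finally let $1\le t\le L$, with $s$ arbitrary. The probability is at least $P(nS_n(s)>L)=1-O(1/L)$, by Lemma 6.3. The approximation is also $1-O(1/L)$, because $\gamma_0(t)\ge\gamma_0(L)=2\sqrt{L/\pi}$. □

PROOF OF THEOREM 3.2. Put $t=r_n+x$ and $v=4e^{-x}$, so that $\gamma_0(t)=v\sqrt{t/L}$. For $L\le t\le2L$,

$$0\le\sqrt{t/L}-1=\frac{\log L}{4L}+O\Big(\frac{1+|x|}L\Big).$$

Since $(1+|x|)^2(v+v^2)e^{-v}$ is bounded, Taylor expansion gives, uniformly in this range,

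$$G(t)-(1-e^{-v})=ve^{-v}\frac{\log L}{4L}+O(1/L).\tag{20}$$

For $t\le L$ both distribution functions are $O(1/L)$. For $t\ge2L$ both tails are bounded by their values at $2L$.

If $s\le2$, Theorem 3.1 and (12) give $P(nS_n(s)>t)=G(t)+O(1/L)$ on $[L,2L]$. The claim follows from (20) and $\max_vve^{-v}=1/e$.

If $s>2$, put $p^*=p_n(s,L)$. By (10), $\log L/L=o(p^*)$. On $[L,2L]$, (19) gives

$$P(B)\le P(nS_n(s)>t)\le P(B)+2p^*(1+o(1)).$$

With Lemma 6.3 and (20), this shows $\Delta_n(s)\le2p^*(1+o(1))$. At $t=L+\sqrt L$, both $G(t)$ and the Gumbel tail are $o(p^*)$, while $P(nS_n(s)>t)\sim2p^*$ by Theorem 3.1 and (10). This gives the matching lower bound. □

PROOF OF THEOREM 3.3. Let $t=r_n+x$, and define

$$R_n^+=\sup_{0<v<1}\max\Big\{\frac{\mathbb F_n(v)}v,\frac{1-\mathbb F_n(v)}{1-v}\Big\}.$$

Define $R_n^-$ in the same way with the reciprocal ratios and $X_{(1)}\le v<X_{(n)}$.

Fix $\lambda>1$. Doob's inequality gives $P(\sup_{v\ge M/n}|\mathbb F_n(v)/v-1|>\eta)\le1/(M\eta^2)$, and similarly at the other end. So, up to probability $O_\lambda(1/M)+o(1)$, the event $\{R_n^\pm\le\lambda\}$ is determined by the observations within $M/n$ of the endpoints. After scaling by $n$, these converge in total variation to two independent Poisson processes on $[0,M]$.

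Letting $n\to\infty$ and then $M\to\infty$, we get $P(R_n^\pm\le\lambda)\to H_\pm(\lambda)^2$. If $\tau>0$, then $|s_n|\le L$ eventually, and Lemma 6.3 gives in the same way

$$P(B^c\cap\{R_n^\pm\le\lambda\})\to H_\pm(\lambda)^2\exp(-4e^{-x}).\tag{21}$$

*Lower bound.* Let $\tau>0$ and $1<\lambda<e^\tau$. Then $\lambda^{|s_n-1|}\le L^{1-\eta}$ eventually, for some $\eta>0$. By (3), throughout the range of the supremum, $K_{s_n}$ is at most $(R_n^+)^{s_n-1}K_1$ if $s_n\ge1$, and at most $(R_n^-)^{1-s_n}K_1$ if $s_n<1$. By Lemma 6.1, with probability tending to one, $nK_1\le2\log L$ outside $(d_n,1-d_n)$.

Suppose that $\tau<\infty$, so that $|s_n|\to\infty$. On $\{R_n^\pm\le\lambda\}$ there is then no exceedance outside $(d_n,1-d_n)$, with probability tending to one. Use (21) and let $\lambda\uparrow e^\tau$ to obtain the lower bound.

If $\tau=\infty$, the same bounds and the tightness of $R_n^+$ and $R_n^-$ show that exceedances outside $(d_n,1-d_n)$ have probability tending to zero. Lemma 6.3 then gives the whole assertion in this case.

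*Upper bound.* Let $\tau<\infty$ and $\lambda>e^\tau$. Suppose that $\mathbb F_n(v)/v>\lambda$. Since $n\mathbb F_n(v)\ge1$ and $\phi_s(R)/R$ increases for $R\ge1$,

$$nK_s(\mathbb F_n(v),v)\ge\phi_s(\lambda)/\lambda.$$

Similarly, if $v\ge X_{(1)}$ and $v/\mathbb F_n(v)>\lambda$, then $nK_s(\mathbb F_n(v),v)\ge\phi_s(1/\lambda)$. The other two ratios are symmetric. So on $\{R_n^\pm>\lambda\}$, eventually,

$$nS_n(s_n)\ge\lambda^{|s_n|(1+o(1))}\ge L^{1+\eta}>t$$

for some $\eta>0$. Hence $\{nS_n(s_n)\le t\}\subset B^c\cap\{R_n^\pm\le\lambda\}$. Let $\lambda\downarrow e^\tau$, using (21) if $\tau>0$ and $H_\pm(1)=0$ if $\tau=0$.

The last assertion of the theorem follows by passing to subsequences. □

### 6.6. Proofs for Section 4

PROOF OF COROLLARY 4.1. The first display follows from Theorem 3.1 with $t=ny$, together with (10) and (12).

For $s<1$ we have $p=(1-b)^{n-1}\{1+(n-1)b\}$, where $K_s(1/n,b)=y$. If $0<s<1$, then $(1-b)^{1-s}\to1-s(1-s)y$, which gives the first logarithmic rate.

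If $s\le0$, then $K_s(1/n,v)\to\infty$ for each fixed $v\in(0,1)$, so $b\to0$. By (11), $nb\to\infty$. Thus $\log p\sim-nb$. Moreover,

$$ny=nb\,\phi_s(1/(nb))+O(nb).$$

The right side is asymptotic to $nb\log(nb)$ if $s=0$, and to $(nb)^{1-s}/\{s(s-1)\}$ if $s<0$. Solving for $nb$ completes the proof. □
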